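# Scattering on special Lipschitz domains and a law of the iterated logarithm for asymptotic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the scattering theory of the Dirichlet Laplacian, with or without point interactions, above the graph of an arbitrary Lipschitz function $\varphi$. The wave operators relative to free motion in the limit cone always exist. Their range misses exactly the states whose asymptotic momentum lies on the boundary of that cone. We show that the occurrence of such grazing states obeys a law of the iterated logarithm. For planar domains, and for asymptotically flat domains in every dimension, the classical illumination condition $x\cdot\nu\le0$ can be relaxed to $x\cdot\nu\le o(\sqrt{|x|\log\log|x|})$, and $o$ cannot be replaced by $O$. At the critical scale completeness depends on the energy. If $\varphi=-\Lambda\sqrt{|x'|\log\log|x'|}+O(1)$, it holds below $4/(\pi^2\Lambda^4)$ and fails on every interval above this value.

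## Introduction

A wave scattered by a bounded obstacle eventually leaves it and moves freely, so that the wave operators are complete. An unbounded obstacle may behave differently, because a wave can follow its boundary for ever. The classical theory excludes this through the *illumination condition*
$$x\cdot\nu(x)\le0\qquad\text{for }x\in\partial\Omega,\ |x|\text{ large},\tag{0.1}$$
where $\nu$ is the outer normal. Completeness under (0.1) is due to Constantin [Co]; see also [Y3, Chapter 17] and the work of Il'in [Il]. Ito and Skibsted [IS1, IS2] extended it to regions invariant under the outgoing flow of an escape function.

Noja and Raso Stoia [NR] recently studied point interactions on special Lipschitz domains
$$\Omega=\{(x',x_d):x_d>\varphi(x')\},\qquad\varphi\in\operatorname{Lip}(\mathbb R^{d-1}).$$
They point out that this class lacks a complete scattering theory, and their results on the positive spectrum of such domains rest on (0.1). Here we construct the theory and find how far (0.1) can be violated. Let $A_D$ be the Dirichlet Laplacian, let $K$ be the limit cone of $\Omega$, and put
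$$\mathcal L(r)=\sqrt{r\log\log r}.$$
The main results are the following.

1. On every special Lipschitz domain the asymptotic momentum $P$ and the wave operators exist. The orthogonal complement of the range is the *grazing subspace* $\operatorname{ran}1_{\partial K}(P)$. The spectrum $\Sigma(\Omega)$ of $A_D$ on this subspace is unchanged by bounded deformations of the graph, and it also governs scattering by point interactions. See Theorems 2.1 and 2.3 and Corollary 2.4.

2. If $d=2$, or if $\varphi(x')=o(|x'|)$, then completeness holds as soon as
$$x\cdot\nu(x)\le o(\mathcal L(|x|)).$$
See Theorem 4.1. For an arbitrary limit cone in higher dimension we obtain it under $x\cdot\nu\le o(|x|^{1/2})$; see Proposition 3.2.

3. The scale $\mathcal L$ is optimal, and on it there is a critical energy. In every dimension,
$$\varphi(x')=-\Lambda\mathcal L(|x'|)+O(1)\quad\Longrightarrow\quad\Sigma(\Omega)=\Big[\frac4{\pi^2\Lambda^4},\infty\Big).$$
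Completeness below this energy holds for a large class of rough graphs. See Theorems 4.2 and 5.1 and Corollary 5.2.

The heuristic reason is as follows. In the variables $\tau=\log t$, $z=x_d/\sqrt t$, the vertical motion is that of the inverted oscillator $-\partial_z^2-z^2/16$. A wave of energy $k^2$ running along the boundary sees a wall at $z=-\ell$, where $\ell^2\approx2k\Lambda^2\log\tau$. It is held between the wall and the potential barrier, and it tunnels out at the rate $e^{-\pi\ell^2/4}\approx\tau^{-\pi k\Lambda^2/2}$. It survives if this rate is integrable. The main difficulty is to bound the tunnelling from below for a boundary that is only Lipschitz, where no adiabatic approximation is available. We do this with a Carleman-type inequality for Abel means in $\tau$.

Several ingredients are classical. The vertical multiplier goes back to Rellich [Re] and was used for bounded rough surfaces in [CM]. Section 2 adapts the asymptotic velocity of [DG] and the method of Enss [En]. Section 3 uses the pseudo-conformal law [GV], which was applied to a receding wall in [SK]. The states built in Section 5 are whispering gallery waves [BB]. They are analogous to the additional channels found by Yafaev for slowly decaying potentials [Y1, Y2]. For the heat equation the iterated logarithm appears in Petrovskii's test [Pe], and a Schrödinger version of his boundary point problem is discussed in [GK]. We know of no earlier completeness threshold of this kind.

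Two questions remain open. We do not know whether item 2 holds for all limit cones when $d\ge3$. Nor do we know whether the bound on $x\cdot\nu$ can be replaced by a bound on $\varphi$ alone.

Section 1 collects preliminary estimates, and Section 2 constructs the wave operators. Section 3 derives a priori bounds from a weakened illumination condition. Section 4 proves completeness, and Section 5 constructs grazing states. The facts needed about the inverted oscillator are proved in Appendix A.

## 1. Preliminaries

### 1.1. Geometric setting

Let $d\ge2$ and let $\varphi$ have Lipschitz constant $L$. The inner normal $n=-\nu$ satisfies $n_d\ge(1+L^2)^{-1/2}$. The *limit cone* is
$$K=\{\xi:\xi_d>\varphi_\infty(\xi')\},\qquad\varphi_\infty(\xi')=\limsup_{r\to\infty}\varphi(r\xi')/r.$$
The functions $\varphi(r\,\cdot)/r$ are uniformly Lipschitz, which gives two facts.

- **(K1)** If $Q\subset K$ is compact, then $rQ\subset\Omega$ for all large $r$.
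- **(K2)** Every $\xi\notin\overline K$ has a neighbourhood $Q$ such that $r_jQ\cap\Omega=\varnothing$ for some $r_j\to\infty$.

We call $\Omega$ *asymptotically flat* if $\varphi(x')=o(|x'|)$.

Functions on $\Omega$ are extended by zero, and inner products are linear in the first argument. We write $p=-i\nabla$, $U(t)=e^{-itA_D}$, $U_0(t)=e^{it\Delta}$ and $\psi(t)=U(t)f$.

### 1.2. The Rellich identity

If $u\in\operatorname{dom}A_D$, then $\partial_\nu u\in L^2(\partial\Omega)$, and for every real vector field $X\in W^{2,\infty}$,
$$\begin{aligned}2\operatorname{Re}\big(A_Du,\,X\cdot\nabla u+\tfrac12(\operatorname{div}X)u\big)={}&\int_\Omega\Big(2\operatorname{Re}\sum_{j,l}\partial_jX_l\,\partial_ju\,\overline{\partial_lu}+\tfrac12\nabla\operatorname{div}X\cdot\nabla|u|^2\Big)\\&+\int_{\partial\Omega}X\cdot n\,|\partial_\nu u|^2.\end{aligned}\tag{1.1}$$
For bounded Lipschitz domains this is the Rellich–Nečas identity; see [Ne, Chapter 5] and [Mc, Theorem 4.24]. It extends to $\Omega$ by cut-offs.

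For $u=\psi(t)$, the left side equals $\frac d{dt}\operatorname{Im}\int\overline\psi\,X\cdot\nabla\psi$. The choice $X=e_d$ therefore gives, for $u,f\in\operatorname{dom}A_D$,
$$\|\partial_\nu u\|^2\le C\|A_Du\|\,\|\nabla u\|,\qquad\int_{\mathbb R}\|\partial_\nu U(t)f\|^2dt\le C\|f\|\,\|\nabla f\|,\tag{1.2}$$
where $C$ depends only on $L$. The usual Putnam–Kato argument now shows that there is no singular subspace to be projected away.

**Lemma 1.1.** *$A_D$ is absolutely continuous.*

*Proof.* Let $f\in\operatorname{ran}1_{[0,N]}(A_D)$ be a singular vector and let $h\in L^2(\partial\Omega)$. The function $(\partial_\nu U(t)f,h)$ is the Fourier transform of a singular measure. It is square integrable by (1.2), so it vanishes. Hence $\partial_\nu A_D^mf=0$ and $(-\Delta)^mf=A_D^mf$ in $\mathbb R^d$ for all $m$. Thus $\widehat f$ has compact support. Since $f$ vanishes outside $\Omega$, we get $f=0$. ∎

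### 1.3. Localized states

Let $\mathcal D_k$ be the span of the vectors $F(A_D)g$ with $F\in C_c^\infty((0,k^2))$ and $g\in C_c^\infty(\Omega)$. It is dense in $\operatorname{ran}1_{(0,k^2)}(A_D)$, and $\mathcal D=\bigcup_k\mathcal D_k$ is a core for $A_D$.

**Lemma 1.2.** *Let $f\in\mathcal D_k$ and $m,N\ge0$. On $\{|x|\ge2kt\}$, the functions $A_D^m\psi$, $\nabla A_D^m\psi$ and $\partial_\nu\psi$, multiplied by $(1+|x|)^N$, have $L^2$ norms bounded uniformly in $t\ge0$.*

*Proof.* Write $A_D^mU(t)F(A_D)=\int h_t(s)\cos(s\sqrt{A_D})\,ds$. By non-stationary phase there is $k'<k$ such that $h_t(s)$ decays rapidly for $|s|\ge2k't$, uniformly in $t$. The Dirichlet wave equation has unit propagation speed, which proves the claim for $A_D^m\psi$. The other claims follow by applying $\|\nabla u\|^2=(A_Du,u)$ and (1.2) to cut-offs. ∎

In particular, (1.1) may be used with $X=x$ when $f\in\mathcal D$.

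## 2. Wave operators and grazing states

### 2.1. The asymptotic momentum

**Theorem 2.1.** *Let $\Omega$ be any special Lipschitz domain.*

*(i) There are commuting self-adjoint operators $P=(P_1,\dots,P_d)$, with joint spectrum in $\overline K$ and $|P|^2=A_D$, such that for every bounded continuous $G$,*
$$\operatorname*{s-lim}_{t\to\infty}U(-t)G(x/2t)U(t)=G(P).$$

*(ii) The wave operator*
$$W_+=\operatorname*{s-lim}_{t\to\infty}U(-t)1_\Omega U_0(t)1_K(p)$$
*exists. It maps $\operatorname{ran}1_K(p)$ isometrically onto $\operatorname{ran}1_K(P)$, and $G(P)W_+=W_+G(p)$.*

*Proof.* Polarizing (1.1) with $X=e_j$ gives
$$(A_Du,\partial_jv)+(\partial_ju,A_Dv)=\int_{\partial\Omega}n_j\,\partial_\nu u\,\overline{\partial_\nu v}.\tag{2.1}$$
Put $p_j(t)=U(-t)p_jU(t)$ and $E_N=1_{[0,N]}(A_D)$. For $f,g\in\operatorname{dom}A_D$, (2.1) and (1.2) yield
$$\big|\big((p_j(t_2)-p_j(t_1))f,g\big)\big|^2\le C\|g\|\,\|\nabla g\|\int_{t_1}^{t_2}\|\partial_\nu\psi\|^2dt.$$
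Hence $E_Np_j(t)f$ converges as $t\to\infty$. Taking $v=A_D^{-1}(1-E_N)g$ in (2.1), with $g\in L^2(\Omega)$ arbitrary, gives
$$\|(1-E_N)p_ju\|\le CN^{-1/4}\|(A_D+1)u\|,\qquad N\ge1.$$
Therefore $P_jf=\lim p_j(t)f$ exists for $f\in\operatorname{dom}A_D$.

The operator $P_j$ is symmetric and commutes with $U(s)$, and $\sum_j\|P_jf\|^2=(A_Df,f)$. Thus $P_j$ is bounded on each $\operatorname{ran}E_N$ and essentially self-adjoint on $\mathcal D$, and $|P|^2=A_D$.

For $f\in\mathcal D$, the derivative of $U(-t)x_jU(t)f$ is $2p_j(t)f$. Hence $U(-t)(x_j/2t)U(t)f\to P_jf$, and
$$\|(p-x/2t)\psi(t)\|\to0.\tag{2.2}$$
Convergence on a core implies strong convergence of the generated unitary groups [RS, Theorems VIII.25 and VIII.21]. So the $P_j$ commute, and the limit in (i) follows. By (K2), their joint spectrum lies in $\overline K$.

For (ii), let $Q\subset K$ be a closed ball and let $\gamma\in C_c^\infty(Q)$. Choose $\theta\in C_c^\infty(K)$ equal to one near $Q$. For $v\in L^2(\mathbb R^d)$ put $v_T=\gamma(p)\gamma(x/2T)v$.

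If $x_0\in2TQ$, $\xi\in Q$ and $t\ge T$, then $x_0+2(t-T)\xi\in2tQ$ by convexity. By non-stationary phase, $U_0(t-T)v_T$ and its gradient have norm $O(t^{-N})\|v\|$ on $\{\theta(x/2t)\ne1\}$, uniformly for $t\ge T\ge1$. By (K1) we may apply Cook's argument to $\theta(x/2t)U_0(t-T)v_T$ when $T$ is large. Hence $W_+$ exists and preserves the norm on $U_0(-T)v_T$, and
$$\|W_+U_0(-T)v_T-U(-T)1_\Omega v_T\|\le CT^{-1}\|v\|.\tag{2.3}$$

If $v=U_0(T)g$, then $U_0(-T)v_T\to\gamma(p)^2g$. These limits span a dense subspace of $\operatorname{ran}1_K(p)$, so $W_+$ exists and is isometric there. The intertwining relation follows from (i), and it gives $\operatorname{ran}W_+\subset\operatorname{ran}1_K(P)$.

Finally take $v=\psi(T)$ with $f\in\mathcal D$. From (2.2) and the identity
$$e^{iy\cdot p}=e^{i|y|^2/4T}e^{iy\cdot x/2T}e^{iy\cdot(p-x/2T)},$$
Fourier inversion gives $\|v_T-\gamma(x/2T)^2\psi(T)\|\to0$. Then (2.3) shows that $\gamma(P)^2f$ belongs to the closed subspace $\operatorname{ran}W_+$. These vectors span a dense subspace of $\operatorname{ran}1_K(P)$. ∎

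Complex conjugation gives the same statements for $W_-$, with $K$ replaced by $-K$.

**Definition 2.2.** The *grazing subspace* is $\mathcal H_{\rm gr}=(\operatorname{ran}W_+)^\perp=\operatorname{ran}1_{\partial K}(P)$. The *grazing spectrum* $\Sigma(\Omega)$ is the spectrum of $A_D$ on $\mathcal H_{\rm gr}$.

The wave operators are thus complete on an open interval of energies exactly when that interval does not meet $\Sigma(\Omega)$.

### 2.2. Bounded deformations and point interactions

**Theorem 2.3.** *If $\varphi_0,\varphi_1$ are Lipschitz and $h=\varphi_1-\varphi_0$ is bounded, then $\Sigma(\Omega_0)=\Sigma(\Omega_1)$.*

*Proof.* The domains $\Omega_s$ defined by $\varphi_0+sh$, $0\le s\le1$, have the same limit cone. Let $A_s$ be their Dirichlet Laplacians, and extend functions of $A_s$ by zero to $L^2(\mathbb R^d)$. Put $R_s(\zeta)=(A_s-\zeta)^{-1}$, $R_s=R_s(-1)$ and $\Theta_s(t)=R_se^{-itA_s}R_s$. We claim that
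$$\|\Theta_s(t)-\Theta_{s'}(t)\|\le C|s-s'|\qquad\text{for all }t,\tag{2.4}$$
where $C$ depends only on $\|h\|_\infty$ and the Lipschitz constants.

Suppose first that $\varphi_0$ and $h$ are smooth, with bounded derivatives. For smooth $F$, the $s$-derivative of $u_s=R_s(\zeta)F$ solves the homogeneous equation with boundary values $-h\partial_du_s$. Green's formula then gives Hadamard's formula, in the weak sense:
$$\partial_sR_s(\zeta)=-\big(\partial_\nu R_s(\bar\zeta)\big)^*hn_d\,\partial_\nu R_s(\zeta).$$
Comparing Laplace transforms in $t$, we obtain
$$\begin{aligned}\partial_s\Theta_s(t)={}&(\partial_sR_s)e^{-itA_s}R_s+R_se^{-itA_s}\partial_sR_s\\&-i\int_0^t\big(\partial_\nu R_se^{i(t-t')A_s}\big)^*hn_d\,\partial_\nu R_se^{-it'A_s}\,dt'.\end{aligned}$$
By (1.2) every term is bounded uniformly in $t$, which proves (2.4).

In general, we mollify the graphs. The new domain lies between $\Omega_s\pm\delta e_d$. The operator $R_s$ is monotone in the domain, and these translations change it by $O(\delta)$ in norm. So $R_s$ and $\Theta_s(t)$ converge in norm, and (2.4) persists.

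Now fix $\lambda_0\ge0$ and let $F(\lambda)=F_0((\lambda-\lambda_0)/\eta)$, where $F_0\in C_c^\infty(\mathbb R)$ and $0\le F_0\le1=F_0(0)$. The Fourier transform of $(\lambda+1)^2F(\lambda)$ is bounded in $L^1$ for $0<\eta\le1$. By (2.4), $F(A_s)e^{itA_s}$ is norm Lipschitz in $s$, uniformly in $t$ and $\eta$. The same then holds for $F(A_s)W_{+,s}$ and for
$$F(A_s)\,(1-W_{+,s}W_{+,s}^*)\,F(A_s).$$
The norm of this operator is the supremum of $F^2$ over $\Sigma(\Omega_s)$. Letting $\eta\downarrow0$, we find that $s\mapsto1_{\Sigma(\Omega_s)}(\lambda_0)$ is Lipschitz. Hence it is constant. ∎

**Corollary 2.4.** *Let $d\in\{2,3\}$, and let $\widetilde A$ be a self-adjoint extension of $A_D$ restricted to functions vanishing at finitely many points. Then $\widetilde W_+=\operatorname{s-lim}e^{it\widetilde A}1_\Omega U_0(t)1_K(p)$ exists. The spectrum of $\widetilde A$ on $\mathcal H_{\rm ac}(\widetilde A)\ominus\operatorname{ran}\widetilde W_+$ is $\Sigma(\Omega)$.*

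*Proof.* The resolvent difference has finite rank. So $W_+(\widetilde A,A_D)$ exists and is complete [RS, Theorem XI.9]. Lemma 1.1 and the chain rule finish the proof. ∎

All the results below therefore apply to the operators $A_{\alpha,y}$ of [NR].

## 3. A weakened illumination condition

Assume from now on that
$$x\cdot\nu(x)\le D(|x|)\quad\text{a.e. on }\partial\Omega,\tag{3.1}$$
where $D\ge1$ is nondecreasing and $D(r)=O(r^{2/3})$. Condition (3.1) gives $\partial_r(\varphi(r\omega)/r)\le CD(Cr)r^{-2}$ for $r\ge1$. Hence
$$\varphi(x')\ge\varphi_\infty(x')-C|x'|\int_{|x'|}^\infty D(Cs)s^{-2}ds,\qquad|x'|\ge1.\tag{3.2}$$
Put $J=x-2tp$.

**Lemma 3.1.** *Let $f\in\mathcal D_k$ and $T\ge1$. Then*
$$\|J\psi(T)\|^2+\int_0^Tt\int_{\partial\Omega}|x\cdot\nu|\,|\partial_\nu\psi|^2\,dt\le CD(2kT)^2.\tag{3.3}$$
*Moreover, for every bounded Lipschitz function $G$,*
$$\Big|(G(P)f,f)-\int G(x/2T)|\psi(T)|^2\Big|\le C\operatorname{Lip}(G)\int_T^\infty D(2kt)t^{-2}dt.\tag{3.4}$$

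*Proof.* By (1.1) with $X=x$ and $X=e_d$,
$$\frac d{dt}\|J\psi\|^2=4t\int_{\partial\Omega}x\cdot\nu\,|\partial_\nu\psi|^2,\qquad\frac d{dt}(J_d\psi,\psi)=-2t\int_{\partial\Omega}n_d|\partial_\nu\psi|^2.$$
The second identity gives $\int_0^Tt\|\partial_\nu\psi\|^2dt\le C(1+\|J\psi(T)\|)$. Together with (3.1) and Lemma 1.2, this yields
$$\int_0^Tt\int_{\partial\Omega}(x\cdot\nu)_+|\partial_\nu\psi|^2dt\le CD(2kT)\big(1+\|J\psi(T)\|\big).$$
Inserting this in the first identity proves (3.3). For (3.4), integrate over $[T,\infty)$ the identity
$$\frac d{dt}\int G(x/2t)|\psi|^2=-\frac1{2t^2}\operatorname{Re}\big(\nabla G(x/2t)\cdot J\psi,\psi\big).\qquad∎$$

**Proposition 3.2.** *If $D(r)=o(r^{1/2})$, then $\Sigma(\Omega)=\varnothing$.*

*Proof.* Take $G(\xi)=(1-\sqrt T\,|\xi_d-\varphi_\infty(\xi')|)_+$ in (3.4). The right side is $o(1)$. The function $G(x/2T)$ is supported in a strip of vertical width $4\sqrt T$, and $|\partial_d|\psi|^2|\le|\psi||J\psi|/T$. Thus
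$$\int G(x/2T)|\psi|^2\le4T^{-1/2}\|f\|\,\|J\psi\|\to0.$$
Since $G=1$ on $\partial K$, we get $1_{\partial K}(P)f=0$ for all $f\in\mathcal D$. ∎

By Theorem 2.3, this covers all bounded Lipschitz deformations of Lipschitz cones, and in particular periodic graphs.

## 4. Completeness up to the iterated logarithm

**Theorem 4.1.** *Let $d=2$, or let $\Omega$ be asymptotically flat. If (3.1) holds with $D(r)=o(\mathcal L(r))$, then $\Sigma(\Omega)=\varnothing$.*

**Theorem 4.2.** *Let $\varphi$ be bounded above, let (3.1) hold with $D(r)=r^{1/2}(\log r)^{o(1)}$, and assume that*
$$\Lambda:=\limsup_{|x'|\to\infty}\frac{-\varphi(x')}{\mathcal L(|x'|)}<\infty.$$
*Then $\Sigma(\Omega)\subset[k_c^2,\infty)$, where $k_c=2/(\pi\Lambda^2)$. If $\Lambda=0$, then $\Sigma(\Omega)=\varnothing$.*

When $\varphi$ is nonincreasing along rays from the origin, $x\cdot\nu\le|\varphi|$. In that case $\Lambda<\infty$ is the only hypothesis of Theorem 4.2.

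### 4.1. An averaged inequality

Throughout this section $D(r)\le r^{1/2}(\log r)^{o(1)}$ for large $r$, and $f\in\mathcal D_k$ is fixed. We treat two cases together.

- **(F)** $\Omega$ is asymptotically flat. We put $e=e_d$ and $\chi\equiv1$.
- **(P)** $d=2$. We put $\omega=(1,\varphi_\infty(1))$, let $e$ be the upward unit normal to $\omega$, and take $\chi=\chi(\xi_1)\in C_c^\infty((0,\infty))$ with $0\le\chi\le1$.

Write $x=x_\perp+ye$. For $t\ge1$ set $\tau=\log t$, $z=y/\sqrt t$, and
$$u=\chi(x/2t)\psi=t^{-1/4}e^{iz^2/8}w(\tau,z),$$
where $w$ takes values in $L^2(dx_\perp)$. This substitution is unitary. It transforms $t(i\partial_t+\partial_y^2)$ into $i\partial_\tau-H$, where
$$H=-\partial_z^2-z^2/16.$$

With norms in $L^2(dx_\perp)$, define
$$\rho=\|w\|^2,\quad j=2\operatorname{Im}(w_z,w),\quad q=\|w_z\|^2,\quad\kappa=\|\tfrac z2w+2iw_z\|^2.$$
A prime denotes $\partial_z$. Then
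$$(j-\tfrac z2\rho)^2+(\rho')^2\le\rho\kappa,\qquad q\le z^2\rho+\kappa,\qquad\int\kappa\,dz=\frac{\|e\cdot Ju\|^2}t\le C(2+\tau)^{o(1)}.\tag{4.1}$$
The last bound comes from (3.3).

For small $\varepsilon>0$ put $Z=\varepsilon^{-1/2}$ and
$$\langle F\rangle=2\varepsilon\int_0^\infty e^{-2\varepsilon\tau}F(\tau)\,d\tau.$$
We write $F\preceq G$ if, for every $\delta>0$, one has $F\le\varepsilon^{-\delta}G$ for all small $\varepsilon$. By (4.1), $\int\langle\kappa\rangle\,dz\preceq1$ and $\sup_z\langle\rho\rangle\preceq1$.

**Lemma 4.3.** *Suppose that $\ell=\ell(\varepsilon)\to\infty$, $\ell^2=O(\log\frac1\varepsilon)$, and*
$$\int_{-\infty}^{-\ell}\langle\rho\rangle\,dz\le C\varepsilon.\tag{4.2}$$
*Then, uniformly over nonnegative nondecreasing $b\in W^{2,\infty}(\mathbb R)$,*
$$\int_{-\ell}^Z\Big(4b'\langle q\rangle+b''\langle\rho\rangle'+\frac z4b\langle\rho\rangle\Big)dz\preceq\|b\|_{W^{2,\infty}}\,\varepsilon^{1/2}.\tag{4.3}$$
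*Moreover,*
$$\liminf_{\varepsilon\downarrow0}\int_{-\ell}^Z\langle\rho\rangle\,dz\ge\|\chi(P)1_{\{e\cdot P=0\}}f\|^2.\tag{4.4}$$

*Proof.* The function $r=(i\partial_t-A_D)u$ vanishes in case (F). In case (P), $\|r\|\le Ct^{-2}(1+\|J\psi\|)\le Ct^{-4/3}$.

Let $a\in W^{1,\infty}$, and let $0\le c\in W^{2,\infty}$ be supported in $[-2Z,2Z]$. The continuity equation and (1.1) with $X=c(y/\sqrt t)e$ become
$$\frac d{d\tau}\int a\rho=\int a'j+O\big(\|a\|_\infty t^{-1/3}\big),$$
$$\frac d{d\tau}\int cj=\int\Big(4c'q+c''\rho'+\frac z4c\rho\Big)+2t^{3/2}\int_{\partial\Omega}c\,(e\cdot n)|\partial_\nu u|^2+O\big(\|c\|_{W^{1,\infty}}Zt^{-1/4}\big).$$
The error terms come from $r$.

In case (F) the boundary term is nonnegative. In case (P) we have $e_d=c_1e+c_2\omega$ with $c_1>0$, so $e\cdot n\ge-C|\omega\cdot n|$. Also $x=x_1\omega+c_3y\,e_d$, and $x_1\ge t/C$ on the support of $u$. Hence
$$|\omega\cdot n|\le Ct^{-1}\big(|x\cdot\nu|+Z\sqrt t\big)\qquad\text{where }cu\ne0.$$
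The negative part of the boundary term therefore has mean at most
$$C\varepsilon\|c\|_\infty\int_1^\infty\int_{\partial\Omega}\big(t^{-1/2}|x\cdot\nu|+Z\big)|\partial_\nu\psi|^2dt\le C\varepsilon Z\|c\|_\infty.$$
Here we used (1.2) and summed (3.3) over dyadic intervals.

We have $\langle dF/d\tau\rangle=2\varepsilon(\langle F\rangle-F(0))$. By (4.1), $|\int cj|\le C\|c\|_\infty(Z+(2+\tau)^{o(1)})$. Averaging thus gives
$$\Big|\int a'\langle j\rangle\Big|\le C\varepsilon\|a\|_\infty,\qquad\int\Big(4c'\langle q\rangle+c''\langle\rho\rangle'+\frac z4c\langle\rho\rangle\Big)\le C\varepsilon^{1/2}\|c\|_{W^{1,\infty}}.\tag{4.5}$$

Take $a'=Z^{-1}1_{[Z,2Z]}$. Since $j\ge z\rho/4-\kappa/z$ for $z>0$, we get $\int_Z^{2Z}\langle\rho\rangle\preceq\varepsilon$. Put $S=[-2Z,-\ell]\cup[Z,2Z]$. By (4.1) and (4.2),
$$\int_S\langle\rho\rangle\preceq\varepsilon,\qquad\int_S\langle q\rangle\preceq1,\qquad\int_S|\langle\rho\rangle'|\preceq\varepsilon^{1/2}.$$

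Fix $\vartheta\in C_c^\infty((-2,2))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. Take $c=b\,\vartheta(z/Z)$ and put $B=\|b\|_{W^{2,\infty}}$. Then $c'\ge-CB/Z$, $|c''|\le CB$ and $|z|c\le2ZB$. So the negative part of the contribution of $S$ to the second integral in (4.5) is $\preceq B\varepsilon^{1/2}$. This proves (4.3).

For (4.4), apply (3.4) at time $t$ to $G(\xi)=\chi(\xi)^2(1-2\sqrt t\,|e\cdot\xi|/Z)_+$. We obtain
$$\int_{-Z}^Z\rho\,dz\ge\|\chi(P)1_{\{e\cdot P=0\}}f\|^2-C\big(t^{-1/2}+Z^{-1}\big)(2+\tau)^{o(1)}.$$
Now average and use (4.2). ∎

We will use (4.3) with $b'=\beta>0$ and $g=\beta'/\beta$. Since $4q+2g\rho'+g^2\rho\ge0$ and $\beta''-g^2\beta=\beta g'$, integration by parts gives
$$\int_{-\ell}^{z_1}\big(4\beta\langle q\rangle+\beta'\langle\rho\rangle'\big)\ge\int_{-\ell}^{z_1}\beta g'\langle\rho\rangle-\Big[\beta'\langle\rho\rangle\Big]_{-\ell}^{z_1}.\tag{4.6}$$
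The weights will be built from a fixed smooth function $\gamma$ by
$$g(z)=\ell\gamma(z/\ell),\qquad\beta(z)=\exp\int_{-\ell}^zg,\qquad b(z)=\int_{-\infty}^z\beta.\tag{4.7}$$

### 4.2. Proof of Theorem 4.1

By (3.2) and Lemma 1.2 there is a nondecreasing function $\ell_0(\tau)=o(\sqrt{\log\tau})$, tending to infinity, such that $\int_{z<-\ell_0(\tau)}\rho\,dz=O(t^{-1})$. Then $\ell=\ell_0(\varepsilon^{-2})$ satisfies (4.2), and $e^{C\ell^2}\preceq1$ for every $C$.

Choose $\gamma\le4$ with the following properties:

- $\gamma=1$ on $(-\infty,-2]$, and $\gamma\ge1$ on $(-\infty,1]$;
- $\gamma'\ge1$ on $[-1,1]$, and $\gamma'\ge-1/32$ everywhere;
- $\gamma=-1$ near $+\infty$.

With (4.7) we have $\|b\|_{W^{2,\infty}}\le e^{C\ell^2}$. We also have $b\ge\beta/4\ell$ everywhere, and $b\le\beta/\ell$ for $z\le\ell$. It follows that
$$\beta g'+\frac z4b\ge\frac34\beta\ge\frac34\quad\text{on }[-\ell,\ell],\qquad\beta g'+\frac z4b\ge\frac{\ell b}8\ge\frac1{32}\quad\text{on }[\ell,\infty).$$
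For $z_1=Z$, both boundary terms in (4.6) are nonnegative. So (4.3) gives $\int_{-\ell}^Z\langle\rho\rangle\preceq\varepsilon^{1/2}$, and (4.4) gives $\chi(P)1_{\{e\cdot P=0\}}f=0$.

In case (F) this proves the theorem. In case (P) it shows that the spectral measure of $P$ vanishes on the open ray $\mathbb R_+\omega$. The other ray of $\partial K$ is treated by reflection, and $1_{\{0\}}(P)=0$ by Lemma 1.1. ∎

### 4.3. Proof of Theorem 4.2

By Theorem 2.3 we may assume that $\varphi\le0$. We are in case (F). Let $k<k_c$, and choose $\Lambda'>\Lambda$ and $\delta\in(0,1)$ such that
$$2k\Lambda'^2(1+\delta)<\frac4\pi(1-\delta).$$
Define $\ell$ by $e^{\pi\ell^2/4}=\varepsilon^{-1+\delta}$. For small $\varepsilon$ and $0\le\tau\le\varepsilon^{-1-\delta}$, every $x\in\Omega$ with $|x|\le2kt$ satisfies $z\ge-\ell$. Lemma 1.2 therefore gives (4.2).

*Step 1: the weight.* For small $\sigma>0$ put
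$$\gamma(\zeta)=\tfrac12\sqrt{1-\zeta^2+\sigma(2+\zeta)},\qquad-1\le\zeta\le0.$$
Extend $\gamma$ to a smooth positive function on $(-\infty,0]$ that is constant for $\zeta\le-2$. Use (4.7) for $z\le0$, and continue $b$ by $b'(z)=\beta(0)(1-z)_+$ for $z>0$. Then $\|b\|_{W^{2,\infty}}\le C\ell\beta(0)$.

As $\sigma\to0$, we have $\int_{-1}^0\gamma\to\pi/8$ and $\gamma(0)\to1/2$. We can therefore fix $\sigma$ so that, with $g_0=g(0)$,
$$\beta(0)\le\varepsilon^{-1/2+\delta/4},\qquad e^{\pi g_0^2/2}\le\varepsilon^{-1/2+\delta/4}.\tag{4.8}$$

On $z\le0$ we have $g\ge\ell/C$ and $|g'|\le C$, so $b=(1+o(1))\beta/g$ uniformly. Since $\gamma\gamma'=|\zeta|/4+\sigma/8$, it follows that $\beta g'+zb/4\ge c_0>0$ on $[-\ell,0]$. Now (4.3) and (4.6) with $z_1=0$ give
$$c_0\int_{-\ell}^0\langle\rho\rangle+\frac{b(0)}4\int_0^Zz\langle\rho\rangle+\beta(0)\langle\mathcal B(w)\rangle\preceq\beta(0)\varepsilon^{1/2},\tag{4.9}$$
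where
$$\mathcal B(w)=\int_0^1\big(4(1-z)\|w'\|^2-(\|w\|^2)'\big)dz-g_0\|w(0)\|^2.$$
This quadratic form is bounded on $H^1(0,1)$, with norm $O(\ell)$.

*Step 2: the free region.* We claim that
$$-\langle\mathcal B(w)\rangle\preceq\varepsilon^{1/2}.\tag{4.10}$$
Let $w_0$ correspond to the free solution $\psi_0=U_0(t-1)\psi(1)$. The norm $\|J_d\psi_0\|$ is constant in time. So the pointwise inequalities in (4.1) give $\|w_0\|^2_{H^1(0,1)}\le Ct^{-1/2}$. Consequently
$$\big\langle\|w_0\|^2_{H^1(0,1)}\big\rangle\le C\varepsilon,\qquad\big\langle\|w\|^2_{H^1(0,1)}\big\rangle\preceq1.$$
By the Cauchy–Schwarz inequality, it suffices to prove (4.10) with $w$ replaced by
$$\widetilde w=e^{-it\Delta_{x'}}(w-w_0).$$

Since $\{x_d>0\}\subset\Omega$, this function solves $i\partial_\tau\widetilde w=H\widetilde w$ for $z>0$. It vanishes at $\tau=0$, and its $L^2$ norm is at most $2\|f\|$. For almost every $E$, its Fourier–Laplace transform is thus a square-integrable solution of the stationary equation on $z>0$. By Lemma A.1,
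$$\int_0^\infty e^{i(E+i\varepsilon)\tau}\widetilde w(\tau,z)\,d\tau=Y(z,E+i\varepsilon)\phi(E),\qquad\phi(E)\in L^2(dx').$$
Put $d\mu=\pi^{-1}\varepsilon\|\phi(E)\|^2dE$, and abbreviate $Y=Y(\cdot,E+i\varepsilon)$ and $m=m(E+i\varepsilon)$. Plancherel's theorem and (A.2) give
$$\langle\mathcal B(\widetilde w)\rangle=\int\mathcal B(Y)\,d\mu,\qquad\int\operatorname{Im}m\,d\mu\le4\varepsilon\|f\|^2.\tag{4.11}$$

Let
$$T=4|Y'|^2-(|Y|^2)''=2|Y'|^2+2(E+z^2/16)|Y|^2.$$
Integration by parts gives $\mathcal B(Y)=\int_0^1(1-z)T\,dz-2\operatorname{Re}m-g_0$. By the equation and (A.2),
$$T'=\frac z4|Y|^2-4\varepsilon\operatorname{Im}(\overline YY')\ge-4\varepsilon\operatorname{Im}m.$$
Hence, by (A.3), $T\ge2|m|^2+2E-4\varepsilon\operatorname{Im}m\ge-C$ on $[0,1]$. Using (A.3) again,
$$\mathcal B(Y)\ge2\sqrt{\max(-E,0)}-g_0-C.$$
This is nonnegative for $E\le-E_0:=-(g_0+C)^2/4$. On the remaining energies, (A.4), (4.11) and (4.8) yield
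$$\mu([-E_0,\infty))\le C\varepsilon e^{2\pi E_0}\le C\varepsilon^{1/2}.$$
This proves (4.10).

*Step 3: conclusion.* We have $b(0)\ge\beta(0)/C\ell$. So (4.8)–(4.10) imply
$$\int_{-\ell}^0\langle\rho\rangle\preceq\varepsilon^{\delta/4},\qquad\int_0^Zz\langle\rho\rangle\preceq\varepsilon^{1/2}.$$
Splitting at $z=\varepsilon^{1/4}$ and using $\sup\langle\rho\rangle\preceq1$ gives $\int_0^Z\langle\rho\rangle\preceq\varepsilon^{1/4}$. By (4.4), $1_{\{P_d=0\}}f=0$ for every $f\in\mathcal D_k$ and every $k<k_c$. ∎

## 5. Grazing states and the critical energy

**Theorem 5.1.** *Let $d\ge2$, $\Lambda>0$ and $\frac12\le\alpha<1$. Suppose that*
$$\varphi(x')=-\Lambda|x'|^{1/2}(\log\log|x'|)^\alpha\qquad\text{for large }|x'|.$$
*If $\alpha=\frac12$, then $\Sigma(\Omega)\supset[k_c^2,\infty)$, where $k_c=2/(\pi\Lambda^2)$. If $\alpha>\frac12$, then $\Sigma(\Omega)=[0,\infty)$.*

*Proof.* Fix a compact interval $I\subset(0,\infty)$ with nonempty interior, contained in $(k_c,\infty)$ if $\alpha=\frac12$. We construct a grazing state with $|P|\in I$. Since $\Sigma(\Omega)$ is closed, this suffices.

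Put $\tau=\log t$, $\xi=x'/2t$ and $z=x_d/\sqrt t$. The unitary substitution
$$\Psi_0=(2t)^{-(d-1)/2}t^{-1/4}e^{i|x'|^2/4t}e^{iz^2/8}w(\tau,\xi,z)\tag{5.1}$$
transforms $t(i\partial_t+\Delta)$ into $i\partial_\tau-H+\frac1{4t}\Delta_\xi$. For $|\xi|\in I$ and $\tau\ge\tau_0$ large, the domain becomes $z>-\ell$, where
$$\ell=\Lambda\sqrt{2|\xi|}\,\big(\log(\tau+\log2|\xi|)\big)^\alpha.$$
We have $e^{O(\ell)}=\tau^{o(1)}$ and $\partial_\tau^i\partial_\xi^l\ell=O(\tau^{-i+o(1)})$.

Let $E=E(\ell)$ and $N=N(E)$ be as in Lemma A.2, and put $M=N^{-1/2}$. By the choice of $I$, there is $\delta\in(0,\frac14)$ such that
$$e^{-4\pi|E|}=e^{-\pi\ell^2/4+O(\ell)}\le\tau^{-1-2\delta}.\tag{5.2}$$

*Step 1: the trapped wave.* With dots denoting $\partial_\tau$, set
$$w_1=e^{-i\int_{\tau_0}^\tau E}\big(MY+\mathcal Y\big),\qquad\mathcal Y=i\dot M\,\partial_EY+\tfrac i2M\dot E\,\partial_E^2Y.$$
Since $(H-E)\partial_EY=Y$ and $(H-E)\partial_E^2Y=2\partial_EY$, we have
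$$(i\partial_\tau-H)w_1=e^{-i\int E}\,i\partial_\tau\mathcal Y.$$
By Lemma A.2, the right side is $O(\tau^{-2+o(1)})$ in $L^2(-\ell,2\tau)$.

Write $Y=Y_1+iY_2$ as in Appendix A. At $z=-\ell$ we have $Y_1=0$. By (A.6), we also have $\dot M\partial_EY_1+\frac12M\dot E\partial_E^2Y_1=0$ there. So only $Y_2$ contributes to the boundary value $h=w_1|_{z=-\ell}$. Lemma A.2 and (5.2) give
$$|h|+|\dot h|\le\tau^{o(1)}\big(e^{-4\pi|E|}+\tau^{-1}e^{-2\pi|E|}\big)\le\tau^{-1-\delta}.$$

Take $a\in C_c^\infty(\{|\xi|\in I\})$ with $\|a\|=1$, and let $\vartheta$ be the cut-off used in Lemma 4.3. Define $\Psi_0$ by (5.1) with
$$w=a(\xi)\,\vartheta(z/\tau)\big(w_1-h\,\vartheta(z+\ell)\big),\qquad z>-\ell.$$
This function is smooth up to the boundary, vanishes there, and has bounded support. Hence $\Psi_0(t)\in\operatorname{dom}A_D$. The $\xi$-derivatives of $w$ grow at most polynomially in $\tau$. Therefore
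$$\Big(i\partial_\tau-H+\frac1{4t}\Delta_\xi\Big)w=O_{L^2}(\tau^{-1-\delta/2})+r,\qquad r=a\,[\,i\partial_\tau+\partial_z^2,\vartheta(z/\tau)]\,w_1.$$
The function $r$ is supported in $\tau\le z\le2\tau$. By (A.7),
$$\|\partial_z^l(e^{-iz^2/8}r)\|\le C\tau^{-l},\qquad l\le2.$$
Finally, (A.5) and the bounds on $Y_2$, $\mathcal Y$ and $h$ show that
$$\|1_{\{x_d<0\}}\Psi_0(t)\|\to1.\tag{5.3}$$

*Step 2: the radiated wave.* We cancel $r$ by adding the wave that it emits. Let
$$(\mathcal M_tv)(x)=(2t)^{-d/2}e^{i|x|^2/4t}v(x/2t).$$
This unitary map transforms $t(i\partial_t+\Delta)$ into $i\partial_\tau+\frac1{4t}\Delta$. The image of $r$ under (5.1) is $\mathcal M_tR(\tau)$, where
$$R(\tau,\xi,\xi_d)=(4t)^{1/4}\,(e^{-iz^2/8}r)\big|_{z=2\sqrt t\,\xi_d}.$$
The function $R(\tau)$ is smooth and compactly supported in $\{|\xi|\in I,\ \xi_d>0\}$, and $\|\Delta R\|\le Ct\tau^{-2}$. Put
$$v(\tau)=i\int_{\tau_0}^\tau R(\tau')\,d\tau',\qquad\Psi=\Psi_0+\mathcal M_tv.$$
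The added term belongs to $C_c^\infty(\Omega\cap\{x_d>0\})$. Moreover $i\partial_\tau v=-R$ and $t^{-1}\|\Delta v\|\le C\tau^{-2}$. Hence
$$\|(i\partial_t-A_D)\Psi\|\le Ct^{-1}\tau^{-1-\delta/2}.$$
This is integrable in $t$, so $f=\lim_{t\to\infty}U(-t)\Psi(t)$ exists.

*Step 3: conclusion.* Let $S=\{(\xi,0):|\xi|\in I\}\subset\partial K$. Let $G$ be continuous, with $0\le G\le1$ and $G=1$ near $S$. On the part of $\operatorname{supp}\Psi(t)$ where $x_d<0$, the point $x/2t$ is within $o(1)$ of $S$. Theorem 2.1 and (5.3) give
$$\|G(P)f\|=\lim_{t\to\infty}\|G(x/2t)\Psi(t)\|\ge1.$$
Letting $G$ decrease to $1_S$, we obtain $1_S(P)f\ne0$. ∎

**Corollary 5.2.** *Let $d\ge2$ and $\Lambda>0$. If $\varphi$ is Lipschitz and $\varphi(x')=-\Lambda\mathcal L(|x'|)+O(1)$ at infinity, then*
$$\Sigma(\Omega)=\big[4\pi^{-2}\Lambda^{-4},\infty\big).$$
*In particular, Theorem 4.1 fails if $o(\mathcal L)$ is replaced by $c\,\mathcal L$, for any $c>0$.*

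*Proof.* By Theorem 2.3 we may assume that $\varphi=-\Lambda\mathcal L(|x'|)$ for large $|x'|$. Then $x\cdot\nu\sim\frac\Lambda2\mathcal L(|x|)$, and Theorems 4.2 and 5.1 apply. ∎

## Appendix A. The inverted oscillator

For $\operatorname{Im}E>-\frac14$ and $z>0$, define the Weber function
$$Y(z,E)=\frac{2(-4i)^{-1/4+iE}}{\Gamma(\frac14-iE)}\,e^{iz^2/8}\int_0^\infty e^{-zs/2-is^2/4}\,s^{-1/2-2iE}\,ds.\tag{A.1}$$
Integration by parts shows that $HY=EY$, and we continue $Y$ to $z\in\mathbb R$ as a solution. Rotating the contour at $z=0$ gives $Y(0)=1$ and
$$Y'(0)=m(E):=-e^{-i\pi/4}\frac{\Gamma(\frac34-iE)}{\Gamma(\frac14-iE)}.$$
By the reflection formula, $m=m_1+im_2$, where
$$m_1=-\frac1{2\pi}\Gamma(\tfrac34+iE)\Gamma(\tfrac34-iE)e^{-\pi E},\qquad m_2=-e^{2\pi E}m_1.$$
Accordingly $Y=Y_1+iY_2$, where $Y_1$ and $Y_2$ are the solutions with Cauchy data $(1,m_1)$ and $(0,m_2)$ at $z=0$. They are real for real $E$.

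**Lemma A.1.** *If $\operatorname{Im}E>0$, then $Y$ spans the solutions of $HY=EY$ in $L^2(0,\infty)$, and*
$$\operatorname{Im}(\overline YY')(z)=\operatorname{Im}E\int_z^\infty|Y|^2.\tag{A.2}$$
*For $\operatorname{Im}E\ge0$ and $|E|\ge1$,*
$$m(E)=i\sqrt E+O(|E|^{-1/2}).\tag{A.3}$$
*There is $c>0$ such that*
$$\operatorname{Im}m(E+i\varepsilon)\ge ce^{-2\pi E_0}\qquad\text{for }E_0\ge0,\ E\ge-E_0,\ \varepsilon>0.\tag{A.4}$$

*Proof.* Formula (A.1) gives $Y=O(z^{-1/2-2\operatorname{Im}E})$ and $Y'=O(z^{1/2-2\operatorname{Im}E})$. The operator $H$ is in the limit point case at infinity [RS, Theorem X.8]. This proves the first assertion, and (A.2) follows from Green's formula.

Stirling's formula gives (A.3). It also gives $m_2(E)\ge2c\min(1,e^{2\pi E})$ for real $E$. By (A.2), $\operatorname{Im}m$ is positive and harmonic in the upper half-plane, so it dominates the Poisson integral of $m_2$. This proves (A.4). ∎

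**Lemma A.2.** *Let $E\to-\infty$, and put $\lambda=4\sqrt{|E|}$.*

*(i) On $[-\lambda-2,1]$, every derivative in $(z,E)$ of $Y_1$ is bounded by $e^{\pi|E|+O(\lambda)}$. Every such derivative of $Y_2$ is bounded by $e^{-\pi|E|+O(\lambda)}$. This includes derivatives of order zero.*

*(ii) The largest negative zero $-\ell$ of $Y_1$ satisfies $\lambda<\ell<\lambda+1$, and $|Y_2(-\ell)|\le e^{-3\pi|E|+O(\lambda)}$. The map $E\mapsto\ell$ has a smooth inverse $E(\ell)$, each of whose derivatives is bounded by $e^{O(\lambda)}$.*

*(iii) The function $N(E)=-(\partial_zY_1\,\partial_EY_1)|_{z=-\ell}$ satisfies*
$$N=\int_{-\ell}^0Y_1^2\,dz+O(\lambda)=e^{2\pi|E|+O(\lambda)},\tag{A.5}$$
$$\frac d{dE}\log N=\frac{\partial_E^2Y_1}{\partial_EY_1}\bigg|_{z=-\ell}.\tag{A.6}$$
*The function $N^{-1/2}$ and each of its derivatives are bounded by $e^{-\pi|E|+O(\lambda)}$.*

*(iv) For $z\ge1$ and fixed $i,l\ge0$,*
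$$|\partial_E^i\partial_z^l(e^{-iz^2/8}Y)|\le C\lambda(\log3z)^i\,z^{-1/2-l}.\tag{A.7}$$

*Proof.* Put $V=|E|-z^2/16$ and $Q=\max(1,V)$. Let $y$ solve $Hy=E'y$, where $|E'-E|\le\frac18$. The logarithmic derivative of $Q|y|^2+|y'|^2$ is bounded in modulus by
$$2\sqrt Q+|Q'|/Q+|E'+z^2/16+Q|.$$
The integral of this expression is $2\pi|E|+O(\lambda)$ over $[-\lambda-2,0]$, and $O(\lambda)$ over $[0,1]$. Also $|m_1(E')|\le C\lambda$ and $|m_2(E')|\le C\lambda e^{-2\pi|E|}$. Cauchy's estimates and the equation now give (i).

For a lower bound, use the variable $s=-z$. On $[0,\lambda]$ the function $Y_1$ is positive, increasing and convex. Its logarithmic derivative $\varpi$ satisfies
$$\partial_s\varpi=V-\varpi^2,\qquad\varpi(0)=\sqrt{|E|}+o(1).$$
Since $V$ decreases, $\varpi>\sqrt V-1$ as long as $V\ge1$. Indeed, at a first point of equality $\varpi$ would be increasing. Hence $Y_1\ge e^{\pi|E|-O(\lambda)}$ on $[\lambda-1,\lambda]$. On $[\lambda+\frac12,\lambda+1]$ we have $V\le-\lambda/16$, so Sturm's theorem gives $\lambda<\ell<\lambda+1$.

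Integrating $(Y_1'\partial_EY_1-Y_1\partial_EY_1')'=Y_1^2$ over $[-\ell,0]$ gives
$$N=\int_{-\ell}^0Y_1^2\,dz+m_1'(E).$$
This proves (A.5). Together with (i), it shows that both $|\partial_zY_1|$ and $|\partial_EY_1|$ equal $e^{\pi|E|+O(\lambda)}$ at $z=-\ell$. The Wronskian identity $Y_1Y_2'-Y_1'Y_2=m_2$ then bounds $Y_2(-\ell)$.

Implicit differentiation gives $d\ell/dE=\partial_EY_1/\partial_zY_1<0$. Repeated differentiation of its reciprocal proves the rest of (ii). Differentiating $N$, and using $\partial_z^2Y_1=0$ at the zero, gives (A.6). The bounds on $N^{-1/2}$ follow from (A.5), (A.6) and (i).

Finally, the constant in (A.1) is $O(|E|^{1/4})$ near the negative real axis. Estimate the integral and its $z$-derivatives by their absolute values. Cauchy's estimates on discs of radius $1/(8\log3z)$ then give (iv). ∎
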